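# Twisted Indices of 3d Theories from Three-Manifolds

Claude

*Autonomous unpublished manuscript*

**Contents**

1. The twisted index of $T_K[M]$
2. Vanishing at genus zero
3. Example: a manifold that needs reducible connections

---

We study the topologically twisted index of the 3d $\mathcal N=2$ theories $T_K[M]$ obtained by triangulating a cusped hyperbolic 3-manifold $M$. These theories were constructed in [DGG, DGGo] and reviewed in [D]. The basic entry of the 3d-3d dictionary matches vacua with flat connections. The twisted index should refine this entry by giving each vacuum a weight [GKP, GKY]:

$$
\begin{array}{ccc}
T_K[M] && M\\ \hline
\text{vacua on }\mathbb R^2\times S^1 &=& \text{flat connections }\rho\\
\text{handle-gluing operator} &=& \text{adjoint torsion }\mathrm{Tor}(\rho)\\
\text{twisted index on }\Sigma_g\times S^1 &=& \sum_\rho \mathrm{Tor}(\rho)^{g-1}
\end{array}\tag{1}
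$$

Here normalizations are suppressed. For $K=2$, the second line is the one-loop conjecture of [DG], recently proved by Ming and Wu [MW].

A triangulation does not see every flat connection [CDGS], and the sector it does see is usually described as the irreducible one [D, footnote 2]. On this basis Gang, Kim and Yoon made two conjectures [GKY, Conjectures 1.1 and 3.1]. Let $M$ be hyperbolic with one cusp, and suppose that every component of its variety of irreducible $SL(2,\mathbb C)$ characters has dimension one. Then for every slope $\gamma$ and generic $w$, they predict

$$
\sum_{\substack{\rho\ \mathrm{irreducible}\\ \operatorname{tr}\rho(\gamma)=w}}\frac1{\mathrm{Tor}(\rho,\gamma)}=0,
\qquad
\sum_{\substack{\rho\ \mathrm{irreducible}\\ \operatorname{tr}\rho(\gamma)=w}}\big(d_\gamma\mathrm{Tor}(\rho,\gamma)\big)^{g-1}\in\mathbb Z[w].\tag{2}
$$

Here $d_\gamma=2$ if $\gamma$ is nonzero in $H_1(M;\mathbb Z/2)$, and $d_\gamma=1$ otherwise.

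The vanishing is known for the figure-eight knot [GKY], for meridians of hyperbolic two-bridge knots [Y], and for hyperbolic once-punctured torus bundles of tunnel number one [TY]. Integrality is known for meridians of torus knots and twist knots [TeY, TTY]. An analogue for mutation loops, with a sufficient condition for vanishing, appears in [IT].

We will show that the genus-zero vanishing holds in the gauge theory for every manifold and every rank, while both conjectures in (2) are false.

**(A)** *Let $M$ be any oriented cusped hyperbolic 3-manifold of finite volume, with any choice of slope on each cusp, and let $K\ge2$. Build $T_K[M]$ from an Epstein–Penner triangulation. Then its genus-zero twisted index, defined in (10), vanishes identically in all fugacities.*

**(B)** *The census manifold v1539 satisfies the hypotheses of (2), and violates the vanishing conjecture for every slope other than its homological longitude. For the slope $\mu$ of Section 3, with one overall sign $\varepsilon$,*

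$$
\sum_{\rho\ \mathrm{irr}}\frac{1}{2\,\mathrm{Tor}(\rho,\mu)}=\frac{-2\varepsilon}{(w^2+1)(w^2-3)(w^2-4)},\qquad
\sum_{\rho\ \mathrm{irr}}2\,\mathrm{Tor}(\rho,\mu)=\varepsilon\Big(\frac{53}{2}w^2-154\Big).\tag{3}
$$

*Thus integrality also fails, at both $g=0$ and $g=2$.*

**(C)** *For v1539 and a fixed generic eigenvalue of $\mu$, there are four flat connections that are reducible but not abelian. Their inverse torsions exactly cancel the first sum in (3).*

In particular, the index cannot in general be identified with a sum over irreducible $SL(2,\mathbb C)$ connections.

Earlier vanishing results rest on explicit equations and residue theorems. Our proof of (A) instead uses the dihedral angles of $M$ to show that the index is square-integrable, and then shows that only the zero function can be. Two ingredients are borrowed. Angle structures are known to control the convergence of the 3d index [Ga, GHRS], and square-integrability of the trace of a holomorphic form goes back to Griffiths' treatment of Abel's theorem [Gr].

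Our example has $b_1=2$. For knots in $S^3$ the conjectures (2) remain open, and Section 2.4 explains why (A) does not decide them.

## 1. The twisted index of $T_K[M]$

### 1.1 Octahedra and symplectic gluing

Take an ideal triangulation of $M$ with $N$ tetrahedra. Number the vertices of each from 0 to 3, compatibly with the orientation. The $K$-decomposition [DGGo, GGZ] places in each tetrahedron one octahedron for every $s\in\mathbb Z_{\ge0}^4$ with $\sum_i s_i=K-2$. There are $n=N\binom{K+1}{3}$ octahedra in all.

The octahedron $s$ has vertices $s+e_i+e_j$ for $i<j$. It carries one chiral multiplet and a shape $z_s\in\mathbb C\setminus\{0,1\}$. Its vertices are labelled by

$$
z_s\quad(ij=01,23),\qquad z_s'=\frac1{1-z_s}\quad(ij=12,03),\qquad z''_s=1-\frac1{z_s}\quad(ij=02,13).
$$

The face pairings identify some of these vertices. For each resulting point $t$, the gluing monomial $g_t$ is the product of all labels at $t$. The chosen slope $\gamma_k$ on the $k$-th cusp gives $K-1$ further monomials $m_{k,j}$, the ratios of consecutive holonomy eigenvalues.

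A monomial $\prod_s z_s^{a_s}z_s'^{\,b_s}z_s''^{\,c_s}$ has an exponent vector $\nu=(a_s,b_s,c_s)_s$. Since $zz'z''=-1$, we regard $\nu$ as an element of $V=\big(\mathbb R^3/\mathbb R(1,1,1)\big)^n$. Define

$$
\nu^\vee=(c_s-b_s,\ a_s-c_s,\ b_s-a_s)_s,\qquad \langle v,\nu\rangle=v\cdot\nu^\vee.\tag{4}
$$

This pairing is the Neumann–Zagier symplectic form. The map $\nu\mapsto\nu^\vee$ identifies $V$ with its dual, the space of triples that sum to zero in each octahedron.

We use two known facts.

1. The exponent vectors of the $g_t$ and the $m_{k,j}$ span a Lagrangian subspace $L\subset V$ [GZ, Gu].
2. Give all octahedra in each tetrahedron the same shape. Then, up to sign, $g_t$ becomes Thurston's edge monomial if $t$ lies on an edge, and becomes 1 otherwise. Likewise $m_{k,j}$ becomes Thurston's holonomy monomial for $\gamma_k$. This is read off from the formulas in [GGZ, §4].

Choose monomials $x_1,\dots,x_n$ whose exponent vectors $\nu_1,\dots,\nu_n$ form a basis of $L$. They are the position coordinates of the polarization used for gluing in [D, §4.3]. The choice of basis will not matter.

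### 1.2 Angles and R-charges

We measure angles in units of $\pi$. An *R-charge assignment* gives each tetrahedron a real triple with sum 1, such that the sum around every edge is 2 and the signed sum along every $\gamma_k$ is 0. Each octahedron inherits the triple of its tetrahedron.

We need two assignments. The first is an integer one, $f$, which exists on any ideal triangulation [N, Lemma 6.1]. It defines the topological twist.

The second, $\alpha$, comes from the hyperbolic metric. The Epstein–Penner decomposition cuts $M$ into convex ideal polyhedra. Cone each polyhedron from a vertex to divide it into tetrahedra of positive volume. Where the triangulations of two paired faces disagree, connect them by a sequence of flips, and insert a stack of flat tetrahedra, one for each flip. We call the result an *Epstein–Penner triangulation*; see [GHRS, §6].

Let $\alpha$ be the dihedral angles. A non-flat tetrahedron has all its angles in $(0,1)$. A flat one has angle 1 on the two diagonals of its flip and angle 0 on its other edges. The signed sums along the $\gamma_k$ vanish because the metric is complete.

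Our proof applies equally to any triangulation with a strictly positive assignment $\alpha$. A recent preprint [Ge] gives such a triangulation for every $M$, but we will not rely on it.

The difference $\alpha-f$ sums to zero on each octahedron, and by fact 2 it annihilates $L$. Since $L$ is Lagrangian, there are real numbers $\theta_i$ with

$$
\alpha-f=\sum_{i=1}^n\theta_i\,\nu_i^\vee.\tag{5}
$$

Physically, the two R-symmetries differ by mixing with flavor symmetries. Since $f$ is integral and $\alpha$ is not,

$$
\theta\notin\mathbb Z^n.\tag{6}
$$

### 1.3 Vacua and their weights

Put $U=(\mathbb C\setminus\{0,1\})^n$, and consider the map

$$
\Phi=(x_1,\dots,x_n):U\to(\mathbb C^*)^n .
$$

The vacua on $\mathbb R^2\times S^1$ with fugacities $x$ are the points of $\Phi^{-1}(x)$. For now we keep all $n$ fugacities. The superpotential of $T_K[M]$ then specializes them to the locus $g_t=1$.

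For each octahedron, introduce the one-forms $\zeta=d\log z$, $\zeta'=d\log z'$ and $\zeta''=d\log z''$. They satisfy

$$
\zeta+\zeta'+\zeta''=0,\qquad z=-\zeta'/\zeta'',\quad z'=-\zeta''/\zeta,\quad z''=-\zeta/\zeta'.\tag{7}
$$

Because $f+f'+f''=1$, the expression

$$
\Omega_f=\bigwedge_s \zeta_s^{\,f_s}\,\zeta_s'^{\,f_s'}\,\zeta_s''^{\,f_s''}\tag{8}
$$

is a nowhere vanishing holomorphic $n$-form on $U$. The handle-gluing operator is

$$
\mathcal H=\frac{d\log x_1\wedge\dots\wedge d\log x_n}{\Omega_f}
=\pm\det\big(\mathsf A\,\Delta_{z''}+\mathsf B\,\Delta_z^{-1}\big)\prod_s z_s^{f_s''}z_s''^{\,-f_s},\tag{9}
$$

where $x_i=\pm\prod_s z_s^{\mathsf A_{is}}z_s''^{\,\mathsf B_{is}}$, and $\Delta_z,\Delta_{z''}$ are diagonal matrices of shapes. Up to a constant, this is the one-loop invariant of [DG] for $K=2$ and of [GGZ, §7] in general.

Localization expresses the twisted index as a sum over vacua [NS, BZ, CK, GKP]. We take this as its definition:

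$$
I_g(x)=\sum_{z\in\Phi^{-1}(x)}\mathcal H(z)^{g-1}\qquad(x\text{ generic}).\tag{10}
$$

The sum is not empty. To see this, take all $z_s$ in the upper half-plane, and let $\dot z$ lie in the kernel of $d\Phi$. The triples $(\zeta_s,\zeta_s',\zeta_s'')(\dot z)$ annihilate $L$, so they equal $\nu^\vee$ for some $\nu\in L\otimes\mathbb C$. Hence

$$
0=\langle\bar\nu,\nu\rangle=2i\sum_s|\zeta_s(\dot z)|^2\,\operatorname{Im}\frac1{z_s-1}.
$$

All terms have the same sign, so $\dot z=0$.

It follows that $\Phi$ is an unramified covering of some degree $d\ge1$ over a Zariski-open subset of $(\mathbb C^*)^n$. On that subset $I_g$ is holomorphic.

## 2. Vanishing at genus zero

The expression (8) is multivalued for real exponents, but its absolute value is well defined. By (7), multiplying by the absolute value of a monomial with exponent vector $\nu$ shifts the exponents by $\nu^\vee$. Thus (5) says

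$$
|\Omega_\alpha|=|x^\theta|\,|\Omega_f|,\qquad |x^\theta|=\prod_i|x_i|^{\theta_i}.\tag{11}
$$

For one octahedron with positive angles, $|\Omega_\alpha|^2$ is the Schwarz–Christoffel area form of a doubled Euclidean triangle, and has finite total area. This finiteness drives the proof. The flat tetrahedra need one extra step, which we take first.

### 2.1 No flat directions

Call $v\in\mathbb R_{\ge0}^{3n}$ *admissible* if it has at most one nonzero entry in each octahedron. We claim that there is a constant $C>0$ such that

$$
\alpha\cdot v+\sum_i|\langle v,\nu_i\rangle|\ \ge\ C\,|v|\qquad\text{for all admissible }v.\tag{12}
$$

The admissible vectors form a closed cone. By compactness, it is enough to show that the left side vanishes only at $v=0$.

Suppose it vanishes. Then $v$ is supported on zero angles, and hence on flat tetrahedra. Also $v$ pairs to zero with the exponent vector of every $g_t$.

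Label each flat tetrahedron so that $01$ is the diagonal removed by its flip and $23$ is the diagonal created. Its bottom faces are then $012$ and $013$, and its angles are $(1,0,0)$. Order the flat tetrahedra from the bottom of each stack upwards. Within each one, order the octahedra by their height $s_2+s_3$.

Let $s$ be the first octahedron with $v_s\neq0$, and put $t=s+e_0+e_1$. Consider the other octahedra that meet $t$.

- Those in the same tetrahedron are $t-e_i-e_j$ with $\{i,j\}\ne\{0,1\}$. They have smaller height.
- Those in other tetrahedra occur only if $t$ lies inside a bottom face or inside the edge $01$. That edge is a diagonal of a polygonal face, and it disappears in this flip. So these tetrahedra are either non-flat or lower in the same stack.

Thus $v$ vanishes on all of them, and its pairing with $g_t$ comes only from the factor $z_s$. By (4), this pairing is $v_s'-v_s''$. Exactly one of $v_s',v_s''$ is nonzero, which is a contradiction. This proves (12).

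### 2.2 A finite integral

Write $\|x\|=\sum_i\big|\log|x_i|\big|$. We next show that

$$
\int_U e^{-\epsilon\|x\|}\,|\Omega_\alpha|^2<\infty\qquad\text{for every }\epsilon>0.\tag{13}
$$

Divide each factor of $U$ into three regions, according to which of $|\zeta|,|\zeta'|,|\zeta''|$ is smallest. By cyclic symmetry, consider the region where it is $|\zeta|$. There (7) gives $\frac12\le|z|\le2$ and $|z''|=e^{-u}$ with $u\ge0$. Using $z''$ as the coordinate,

$$
|\zeta|^{\alpha}|\zeta'|^{\alpha'}|\zeta''|^{\alpha''}\le 2e^{-\alpha u}\,|d\log z''|,\qquad
\log|z^az'^bz''^c|=(b-c)u+O(1).
$$

On each of the $3^n$ product regions, the variables $u_s$ therefore assemble into an admissible vector $v$. Up to a constant, the density $|\Omega_\alpha|^2$ is bounded by $e^{-2\alpha\cdot v}\prod_s du_s$ times the angular measure. Moreover $\log|x_i|=-\langle v,\nu_i\rangle+O(1)$. By (12), the integrand of (13) decays exponentially in $|v|$, so the integral converges.

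### 2.3 Back to the fugacities

By Cauchy–Schwarz, $|I_0(x)|^2\le d\sum_{z\in\Phi^{-1}(x)}|\mathcal H(z)|^{-2}$. Integrate this over $x$ and change variables to $z$, using (9) and (11). We obtain

$$
\int_{(\mathbb C^*)^n}|I_0(x)|^2\,|x^\theta|^2\,e^{-\epsilon\|x\|}\,\Big|\bigwedge_i d\log x_i\Big|^2
\ \le\ d\int_Ue^{-\epsilon\|x\|}|\Omega_\alpha|^2<\infty.\tag{14}
$$

In particular, $I_0$ is locally square-integrable on the torus. A locally square-integrable holomorphic function extends across a proper analytic subset. So $I_0$ is holomorphic on all of $(\mathbb C^*)^n$, and has a Laurent expansion $\sum_{k\in\mathbb Z^n}c_kx^k$.

Parseval's identity for the angular integrals turns (14) into

$$
\sum_k|c_k|^2\int_{\mathbb R^n}\exp\Big(2(k+\theta)\cdot r-\epsilon\sum_i|r_i|\Big)\,dr<\infty .
$$

By (6), some $\theta_i$ is not an integer. Choose $\epsilon<2\operatorname{dist}(\theta_i,\mathbb Z)$. Then the integral over $r_i$ diverges for every $k$, so every $c_k$ vanishes. This proves (A).

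### 2.4 Limitations

Since $I_0$ vanishes identically, so does its specialization to the locus $g_t=1$. Rewriting that specialization as a sum over flat connections is a separate matter.

Suppose a point $x$ on this locus has $d$ preimages, all with $\mathcal H\neq0$. By the inverse function theorem they account for all nearby vacua, so $\sum\mathcal H^{-1}=0$ over these solutions of the gluing equations. For $K=2$, the terms at $\gamma$-regular irreducible connections are inverse torsions, up to sign and normalization [MW].

In general, however, some vacua may leave $U$ as $g_t\to1$, and we have no control over their contribution. The solutions that remain also need not be irreducible, since the argument of [D, §4.1.1] only excludes abelian connections. We now show that the distinction between "irreducible" and "non-abelian" matters.

## 3. Example: a manifold that needs reducible connections

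Let $M$ be the one-cusped hyperbolic census manifold v1539. Writing $A=a^{-1}$ and $B=b^{-1}$, its fundamental group and a basis of its peripheral subgroup are [Bu, Example 2.1]

$$
\pi_1M=\langle a,b\mid a^4B^2Ab^3AB^2Ab^3AB^2\rangle,\qquad \mu=Ab,\qquad l=B^3a^5B^2 .\tag{15}
$$

Thus $H_1(M)=\mathbb Z^2$, the homological longitude is $\lambda=l\mu^5$, and $d_\mu=2$.

We start the notation afresh, and denote group elements and their matrices by the same letters. Set

$$
x=\operatorname{tr}a,\quad y=\operatorname{tr}b,\quad w=\operatorname{tr}\mu,\qquad X=x^2,\quad Y=y^2,\quad W=w^2 .
$$

These traces determine the character, which is reducible exactly when $X+Y+W-xyw=4$. We use the Chebyshev polynomials

$$
[3]_x=X-1,\qquad [4]_x=x(X-2),\qquad [5]_x=X^2-3X+1,
$$

and similarly for $y$.

### 3.1 Flat connections

Put $u=Ab^3A$. The relator is conjugate to the palindrome $R=a^2B^2uB^2uB^2a^2$.

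For $g,S\in SL(2,\mathbb C)$, Cayley–Hamilton gives $gSg=\operatorname{tr}(gS)\,g-S^{-1}$. In particular $uB^2u=\tau_0u-b^2$, where

$$
\tau_0=\operatorname{tr}(uB^2)=([3]_yw-xy)([3]_yx-yw)-y(Y^2-5Y+5).
$$

Introduce a free variable $\tau$ and set

$$
\mathcal E=\tau u-b^2-b^2A^4b^2,\qquad R(\tau)=1+a^2B^2\,\mathcal E\,B^2a^2 .
$$

Then

$$
R(\tau_0)=R,\qquad \det R(\tau)=1+\tau(\tau-\tau_0).\tag{16}
$$

So the relation $R=1$ is the equation $\mathcal E=0$ at $\tau=\tau_0$. When $\tau\neq0$, the condition $\tau=\tau_0$ follows automatically from $\mathcal E=0$.

Now substitute $u=([3]_yw-xy)A-B^3$, $A^4=[4]_xA-[3]_x$ and $b^2Ab^2=(yw-x)b^2+A-x$. This gives $\mathcal E=E_1A-E_2b+E_3b^2$, with

$$
\begin{aligned}
E_1&=\tau([3]_yw-xy)-[4]_x,\\
E_2&=\tau[5]_y-y[5]_x,\\
E_3&=[3]_x[3]_y-1+\tau[4]_y-yw[4]_x .
\end{aligned}\tag{17}
$$

If $a$ and $b$ do not commute, then $A,b,b^2$ are linearly independent. So non-abelian representations correspond to solutions of $E_1=E_2=E_3=0$. Expanding in powers of $\tau$ verifies the identity

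$$
y[4]_xE_1-(y\tau+[3]_x)E_2+\tau[3]_yE_3=(\tau-y)(y\tau+1).\tag{18}
$$

There are therefore two cases.

**The case $\tau=y$.** Here

$$
E_1=y(Y-1)w-x(X+Y-2),\qquad E_2=y(Y-X)(X+Y-3).\tag{19}
$$

- If $y=0$, then $E_3=-X$. We get the line $\mathcal D=\{x=y=0\}$, on which $\tau_0=0$ as required. These representations are dihedral.
- If $x=\pm y\neq0$, then $E_1=y(Y-1)(w\mp2)$ and $E_3=Y(Y-2)(2\mp w)$. So $w=\pm2$, and the character is reducible. These solutions do not occur at generic $w$.
- Otherwise we get the curve $\mathcal G=\{X+Y=3,\ x=y(Y-1)w\}$. On it $y(Y-1)\neq0$, so $E_3=0$ follows from (18).

On $\mathcal G$ we have

$$
W=\varphi(Y):=\frac{3-Y}{Y(Y-1)^2},\qquad X+Y+W-xyw-4=-\frac{(Y+1)(2Y-3)}{Y(Y-1)^2}.\tag{20}
$$

**The case $\tau=-1/y$.** With $\eta=y-1/y$,

$$
E_1=x(3-X)-\eta w,\qquad E_2=-y\big(\eta^2+X(X-3)\big),\qquad E_3=y(X-2)(\eta-xw).\tag{21}
$$

The first two equations give $\eta(\eta-xw)=0$. If $\eta=0$, then $X\in\{0,3\}$, and the third equation gives $\eta=xw$. So $\eta=xw$ always holds, and $E_1=x(3-X-W)$. We get two possibilities.

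- The lines $\mathcal M_\pm=\{x=0,\ y=\pm1\}$.
- The curve $\mathcal R=\{X+W=3,\ \eta=xw\}$, all of whose characters are reducible.

The irreducible characters are thus the points of $\mathcal D\cup\mathcal M_+\cup\mathcal M_-\cup\mathcal G$, with finitely many reducible points removed. Every component has dimension one, as (2) requires. For generic $w$ there are $1+2+6=9$ irreducible characters, and there are 4 characters on $\mathcal R$.

### 3.2 The torsion as a Jacobian

We may compute torsion on the 2-complex of (15). Indeed, this complex is aspherical by Lyndon's theorem on one-relator groups, and $\pi_1M$ has trivial Whitehead group by Waldhausen's theorem.

Let $\mathfrak g=\mathfrak{sl}_2$, and let $P=\mu-\mu^{-1}\in\mathfrak g$, which commutes with the peripheral holonomy. Consider the complex

$$
0\to\mathfrak g\to\mathfrak g^2\xrightarrow{\ (dR,\ \ell_\mu)\ }\mathfrak g\oplus\mathbb C\xrightarrow{\ \ell_\partial\ }\mathbb C\to0 .\tag{22}
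$$

The functionals $\ell_\mu$ and $\ell_\partial$ evaluate a cochain on $\mu$ and on $\partial M$, and take the trace against $P$. They encode Porti's choice of homology bases [P].

The representation is $\mu$-regular when (22) is exact. In that case $\mathrm{Tor}(\rho,\mu)$ is the determinant of the induced map $\mathfrak g^2/\mathfrak g\to\ker\ell_\partial$, up to a sign independent of $\rho$. As in [GKY], the Jacobian of the relator appears in the numerator. The same definition applies to non-abelian reducible representations.

Write elements of $\mathfrak g$ as $\left(\begin{smallmatrix}h&e\\ f&-h\end{smallmatrix}\right)$, with volume form $dh\,de\,df$. A non-commuting pair with $y\ne\pm2$ can be conjugated to

$$
b=\begin{pmatrix}\beta&0\\0&\beta^{-1}\end{pmatrix},\qquad A=\begin{pmatrix}p&1\\ s&q\end{pmatrix},\qquad s=pq-1.\tag{23}
$$

Put $\delta=\beta-\beta^{-1}$. The reducible pairs are those with $s=0$. We need three ingredients.

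**The source.** Conjugating $b$ by off-diagonal generators contributes a factor $\delta^2$. Haar measure for $A$ is $dp\,dq\,d\log A_{12}$, and the diagonal generator moves $\log A_{12}$ at rate 2. So the volume form on $\mathfrak g^2/\mathfrak g$ is

$$
\pm2\delta^2\,d\log\beta\,dp\,dq=\pm2\,dx\,dy\,dw .
$$

Also $\ell_\mu=\operatorname{tr}(P\,d\mu\,\mu^{-1})=2\,dw$.

**The boundary class.** Free reduction gives

$$
\mu l\mu^{-1}l^{-1}=(g_1Rg_1^{-1})(g_2R^{-1}g_2^{-1}),\qquad g_1=AB^2a^2,\quad g_2=B^3a^3 .
$$

Hence $\ell_\partial(\xi)=2\operatorname{tr}\big((\mu_1-\mu_2)\xi\big)$, where $\mu_i=g_i^{-1}\mu g_i$.

With $k=b^3AB^2$, we have $\mu_1=A^2ka^2$ and $\mu_2=A^3ka^3$. The group relation says $ka^4=a\Pi$, where $\Pi=b^2u^{-1}b^2$. Therefore

$$
\mu_1-\mu_2=A^2(a\Pi-\Pi a)A^2=a\Pi-\Pi a,
$$

where the last step uses $A=x-a$.

Taking the adjugate of $B^2\mathcal EB^2=0$ gives $\tau\Pi=b^2+a^4$. On $\mathcal D$ we have $a^2=b^2=-1$, so $\Pi=aba$ there. In both cases

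$$
\mu_1-\mu_2=\kappa\,(ab-ba),\qquad \kappa=y/\tau\ \ \text{if }\tau\ne0,\qquad\kappa=1\ \text{ on }\mathcal D .
$$

In the gauge (23), this gives $\ell_\partial=2\delta\kappa\,(f-se)$.

**The relator.** The span of $1,A,b$ is the space of matrices with $S_{21}=sS_{12}$. The maps $S\mapsto aSa$ and $S\mapsto bSb$ preserve this space and have determinant one on it. So $R$ lies in it, and $dR$ takes values in the plane $f=se$. The induced volume form on this plane is $dh\,de/(2\delta\kappa)$.

Combining the three ingredients, and writing $h=\frac12(R_{11}-R_{22})$ and $e=R_{12}$, we find

$$
\mathbb T:=2\varepsilon\,\mathrm{Tor}(\rho,\mu)=-\frac{D}{\delta\kappa},\qquad D=\frac{\partial(h,e)}{\partial(x,y)}\bigg|_w.\tag{24}
$$

The complex (22) is exact whenever $\mathbb T$ is finite and nonzero.

To simplify (24), let $\tau$ vary freely, keep $w$ fixed, and evaluate $dR_{11}\wedge dR_{22}\wedge dR_{12}$ at a solution in two ways. From $\mathcal E=E_1A-E_2b+E_3b^2$, it equals $\delta\,dE_1\wedge dE_2\wedge dE_3$. From (16), $d\operatorname{tr}R=\tau\,d(\tau-\tau_0)$, so it also equals $-\tau D\,dx\wedge dy\wedge d\tau$. Hence

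$$
\mathbb T=\frac Jy,\qquad J=\frac{\partial(E_1,E_2,E_3)}{\partial(x,y,\tau)}\qquad(\tau\ne0).\tag{25}
$$

### 3.3 Summing over vacua

**On $\mathcal D$.** To first order, $d\tau_0=w\,dx+(W-5)\,dy$. Also $dE_1=2\,dx-w\,d\tau_0$, $dE_2=d\tau_0-dy$ and $dE_3=0$. Since $a^2B^2=1$, we have $dR=A\,dE_1-b\,dE_2$, so

$$
dh\wedge de=\tfrac\delta2\,dE_1\wedge dE_2=\tfrac\delta2\,(3W-12)\,dx\wedge dy .
$$

**On $\mathcal M_+$.** At $(x,y,\tau)=(0,1,-1)$,

$$
J=\det\begin{pmatrix}3&-2w&0\\0&1&-1\\2w&-3&-1\end{pmatrix}=4(W-3).
$$

The line $\mathcal M_-$ has the same adjoint representations, and hence the same torsion.

**On $\mathcal G$.** Differentiating (18) gives $\tau[3]_yJ=(Y+1)J_2$, where $J_2$ is the Jacobian in $(x,y)$ of the two functions (19). We find

$$
J_2=-2y(2Y-3)\big(y+(3Y-1)xw\big)=\frac{2(2Y-3)(2Y^2-9Y+3)}{Y-1}.
$$

Note also that $\varphi'(Y)=(2Y^2-9Y+3)/\big(Y^2(Y-1)^3\big)$.

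**On $\mathcal R$.** Here (18) gives $\tau[3]_yJ=-(Y+1)J_2$, where $J_2$ is now the Jacobian of the first two functions in (21). We find $J_2=2x^3w(Y+1)/y$ and $\tau[3]_y=-xw$. So $J/y=2X(\eta^2+4)$.

Altogether:

| Component | Characters at fixed $w$ | $\mathbb T$ |
|---|---|---|
| $\mathcal D$ | 1 | $-\frac32(W-4)$ |
| $\mathcal M_\pm$ | 2 | $4(W-3)$ |
| $\mathcal G$ | 6 | $2Y(Y-1)(Y+1)(2Y-3)\,\varphi'(Y)$ |
| $\mathcal R$ (reducible) | 4 | $2(W+1)(W-3)(W-4)$ |

In particular, all of these are $\mu$-regular for generic $w$.

Each of the three roots of $\varphi(Y)=W$ gives two points of $\mathcal G$. So $\sum_{\mathcal G}\mathbb T^{-1}$ is the sum of the residues, at these roots, of

$$
\frac{dY}{Y(Y-1)(Y+1)(2Y-3)\,(\varphi(Y)-W)} .
$$

This form is regular at $Y=0,1,\infty$. Its other poles are $Y=-1$, where $\varphi=-1$, and $Y=\frac32$, where $\varphi=4$. The residue theorem gives

$$
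\sum_{\mathcal G}\frac1{\mathbb T}=-\frac1{10(W+1)}+\frac4{15(W-4)} .
$$

Adding the three lines, we obtain the first formula in (3):

$$
\sum_{\rho\ \mathrm{irr}}\frac1{\mathbb T}
=-\frac1{10(W+1)}+\frac1{2(W-3)}-\frac2{5(W-4)}
=\frac{-2}{(W+1)(W-3)(W-4)} .\tag{26}
$$

Now fix an eigenvalue $m$ of $\mu$, so that $w=m+m^{-1}$. By (23), each of the four characters on $\mathcal R$ belongs to exactly one non-abelian representation in which $\mu$ acts by $m$ on the invariant line. The table gives

$$
\sum_{\mathcal R}\frac1{\mathbb T}=\frac{+2}{(W+1)(W-3)(W-4)},
$$

which cancels (26). This proves (C). The cancellation occurs at three separate poles, so it also checks the relative signs and normalizations in the table.

For genus two, expand $\mathbb T$ on $\mathcal G$ in partial fractions:

$$
\tfrac12\mathbb T=4Y-12-\frac9Y-\frac{10}{Y-1}+\frac8{(Y-1)^2}.
$$

Over the three roots of $WY(Y-1)^2+Y-3=0$,

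$$
\sum Y=2,\qquad\sum\frac1Y=\frac{W+1}3,\qquad\sum\frac1{Y-1}=\frac12,\qquad\sum\frac1{(Y-1)^2}=W+\frac14 .
$$

Thus $\sum_{\mathcal G}\mathbb T=20W-136$. Adding the lines gives $\frac{53}2W-154$, the second formula in (3). The half-integer comes from the dihedral line, so this failure of integrality is not cured by including $\mathcal R$.

### 3.4 Other slopes

Finally, let $\gamma=\mu^i\lambda^j$ be any slope with $i\ne0$. Pass to the smooth compactification of the curve of irreducible characters with a chosen peripheral eigenline. Let $m$ and $m_\gamma$ be the eigenvalues of $\mu$ and $\gamma$ on that line.

The change-of-slope formula [P, Proposition 4.7] says that

$$
\omega=\frac{d\log m}{\mathbb T}=\frac{d\log m_\gamma}{2\varepsilon\,\mathrm{Tor}(\rho,\gamma)}
$$

wherever $m_\gamma$ is a local coordinate. So the vanishing conjecture for $\gamma$ asserts that the pushforward of $\omega$ under $m_\gamma$ is zero. Components on which $m_\gamma$ is constant do not contribute. We will exhibit a pole of this pushforward.

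Over $\mathcal D$ and $\mathcal M_\pm$, the table shows that $\omega$ is regular at $m=0,\infty$. Its only poles are at $W=4$ and $W=3$ respectively, where the character is reducible.

Over $\mathcal G$, use $dW=2(m^2-m^{-2})\,d\log m$ and put $r=Y(Y-1)^2(m^2-m^{-2})$. Then

$$
\omega=\frac{Y-1}{4(Y+1)(2Y-3)}\,\frac{dY}{r},\qquad r^2=(3-Y)(3-2Y)(2Y^2-Y+1).
$$

The form $dY/r$ is holomorphic on this genus-one curve. So $\omega$ has poles only over $Y=\frac32$ and $Y=-1$. By (20), these are again reducible characters.

At a reducible character the null-homologous element $\lambda$ has eigenvalue 1, so $m_\gamma=m^i$ at every pole of $\omega$. The poles with $W=3$ or $W=4$ have $|m|=1$. Those over $Y=-1$ are simple and have $W=-1$, so that $|m|=\phi^{\pm1}$, with $\phi$ the golden ratio. Comparing $Y=-1$ with $Y=\frac32$ also shows that $\operatorname{tr}\rho(\gamma)$ is not constant on $\mathcal G$.

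There are four poles with $|m|=\phi$. They are permuted transitively by the sign changes $a\to\pm a$, $b\to\pm b$, which preserve $\omega$. Hence they all have the same nonzero residue. Since $i\ne0$, no other pole has $|m_\gamma|=\phi^{\,i}$.

The residue of a pushforward is the sum of the residues above it. So the pushforward of $\omega$ has a pole on the circle $|m_\gamma|=\phi^{\,i}$, and cannot vanish. This completes the proof of (B).
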